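\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{REM}[TEO]{Remark}
\newtheorem{FACT}[TEO]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\begin{document}

\title[Real forms and large fundamental groups]{Real Forms and Automorphisms of Varieties with Generically Large Fundamental Group}
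\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex projective manifold with generically large fundamental group has only finitely many real forms, and that the group of components of its automorphism group is finitely presented. For these manifolds, in every dimension, this answers two finiteness questions whose answer is negative in general.

No minimality is assumed. The result covers all blow-ups of aspherical projective manifolds and all manifolds of maximal Albanese dimension.

It is deduced from a structure theorem: if the Iitaka fibres of a variety are birational to terminal quotients of abelian varieties, then the group of components is, up to finite index, an extension of an arithmetic group by a virtually polycyclic one. The deduction uses the recent solution of Campana's abelianity conjecture, except when there is a generically large linear representation.
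\end{abstract}

\maketitle

\section*{Introduction}

In this paper we show that a topological condition on a complex projective manifold, the size of its fundamental group, controls both its automorphism group and the number of ways in which it can be defined over the real numbers.

Let us first fix the terms. A real structure on a complex projective variety $X$ is an antiholomorphic involution $\sigma:X\to X$. The real forms of $X$, up to isomorphism, correspond to the real structures up to conjugation by $\Aut(X)$. The identity component $\Aut^0(X)$ is an algebraic group, and any infinitude of real forms has its source in the countable group $\Aut(X)/\Aut^0(X)$. Two questions have guided the subject.

\begin{itemize}
\item Is the group $\Aut(X)/\Aut^0(X)$ finitely generated? (Mazur, \cite[\S 17]{Ma}.)
\item Does $X$ have only finitely many real forms? (Degtyarev, Itenberg and Kharlamov, \cite[Appendix D]{DIK}, \cite{Kh}.)
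\end{itemize}

Since the work of Lesieutre \cite{Le} we know that both answers can be negative, and the problem has become to decide for which varieties they are positive. Neither property is a birational invariant. A K3 surface enjoys both, while a suitable blow-up of it enjoys neither (\cite{DO}, \cite{DOY2}).

A projective manifold $X$ has {\em generically large fundamental group} (cf.\ \cite{Ko}) if, for every subvariety of positive dimension through a very general point, the fundamental group of its normalization has infinite image in $\pi_1(X)$. Our main result answers both questions for these manifolds.

\begin{TEO}\label{main}
Let $X$ be a complex projective manifold with generically large fundamental group. Then
\begin{enumerate}
\item the group $\Aut(X)/\Aut^0(X)$ is finitely presented, and has finitely many conjugacy classes of finite subgroups;
\item $X$ has only finitely many real forms.
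\end{enumerate}
\end{TEO}

The proof applies to a wider class. We say that a variety is {\em of flat type} if its Kodaira dimension is non-negative and the very general fibre of its Iitaka fibration is birational to a quotient $B/G$ with terminal singularities, where $B$ is an abelian variety and $G$ is a finite group acting freely in codimension one.

\begin{TEO}\label{flat}
Let $X$ be a normal complex projective variety of flat type. Then a subgroup of finite index of $\Aut(X)/\Aut^0(X)$ is an extension of an arithmetic subgroup of a semisimple group by a virtually polycyclic normal subgroup. Assertions (1) and (2) of theorem \ref{main} hold for $X$. More generally, each finite group has only finitely many actions on $X$ by holomorphic and antiholomorphic automorphisms, up to conjugation by $\Aut(X)$.
\end{TEO}

\begin{COR}\label{cases}
Assertions (1) and (2) hold for every projective manifold which
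\begin{itemize}
\item[(a)] has maximal Albanese dimension, or
\item[(b)] has a rational map to an aspherical projective manifold which is generically finite onto its image, or
\item[(c)] is birational to a Kummer variety $B/\{\pm1\}$ of dimension at least $3$.
\end{itemize}
\end{COR}

The word ``terminal'' cannot be replaced by ``canonical'' in the definition of flat type, and (c) fails in dimension $2$. Indeed the surfaces of \cite{DO} are blow-ups of Kummer surfaces.

\begin{REM}\label{dep}
To pass from theorem \ref{flat} to theorem \ref{main} we use Campana's abelianity conjecture, proved in the recent preprint \cite{OA}. This preprint is not needed for theorem \ref{flat}, for cases (a) and (c) of the corollary, or for theorem \ref{main} when $\pi_1(X)$ has a generically large linear representation.
\end{REM}

The mechanism of the proof is already visible in a simple case. Let $E$ be an elliptic curve, let $Y\subset E^n$ be a submanifold, and let $\Delta\subset\GL_n(\Z)$ be the stabilizer of $Y$, which acts on the blow-up of $E^n$ along $Y$. For $n\ge2$ the group $\GL_n(\Z)$ has many subgroups which are not finitely generated, and we must see why $\Delta$ is not one of them.

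Suppose that a matrix $\gamma$ is congruent to some element of $\Delta$ modulo $N$, for every $N$. Reduce $E$ and $Y$ to characteristic $p$. Over $\overline{\mathbb F}_p$ every point of $Y$ is a torsion point, so $\gamma$ acts on it as some element of $\Delta$ does. Thus $\gamma$ preserves the reductions of $Y$, and therefore $Y$ itself. In other words $\Delta$ is closed in the congruence topology. By Nori's strong approximation theorem, such a group is arithmetic modulo a solvable subgroup. Reduction to finite rings was used in a similar way by Bass and Lubotzky \cite{BL} to prove residual finiteness for finitely generated groups of automorphisms.

In general $E^n$ is replaced by a family of abelian varieties. The family degenerates, its affine transformations act only birationally on a compactification, and $X$ may be modified arbitrarily along the degenerate fibres. The main step is to express biregularity on $X$ as the invariance of closed subsets in commutative algebraic groups. These groups are the jet spaces of the N\'eron models obtained by restricting the family to pairs of formal arcs.

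Let us now recall what was known. On the negative side, \cite{Le} was followed by the examples of Dinh and Oguiso \cite{DO} in all dimensions $d\geq2$. There are now examples of every Kodaira dimension $\kappa\le d-2$, and rational examples (\cite{DOY1}, \cite{DOY2}, \cite{DOYZ}).

On the positive side, both answers are affirmative for abelian varieties (cf.\ \cite{BS}), for hyperk\"ahler manifolds (\cite{CaFu}), and when $\kappa\geq d-1$ (\cite{DOY1}, \cite{DGLOWY}). Dinh, Gachet, Lin, Oguiso, Wang and Yu \cite{DGLOWY} proved that the real forms are finite in number if $\Aut(X)/\Aut^0(X)$ is virtually solvable, or if the nef cone behaves as predicted by the cone conjecture. They also showed that a surface with infinitely many real forms is rational, or birational to a K3 or an Enriques surface.

Theorem \ref{flat} extends to all dimensions the part of this last result which concerns non-ruled surfaces, and it contains the case $\kappa\geq d-1$. As far as we know, the two questions were open even for blow-ups of abelian threefolds. We do not treat uniruled varieties. Whether a minimal variety can have infinitely many real forms (\cite[Problem 1.3]{DO}) also remains open outside the known cases and the class considered here.

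The sections are arranged in the following way.

In section 1 we show that manifolds with generically large fundamental group are of flat type.

In section 2 we lift the automorphisms of a variety of flat type to affine transformations of an abelian variety over a function field.

Section 3 gives the criterion for such a transformation to be biregular on $X$, and section 4 deduces that the biregular ones form a closed subgroup for the congruence topology.

Section 5 describes the structure of closed subgroups, and section 6 completes the proofs of the results stated above.

\section{Torus quotients and large fundamental groups}

Varieties are irreducible. The Kodaira dimension and the Iitaka fibration of a singular variety are those of a smooth projective model.

\begin{DEF}
A {\em terminal torus quotient} is a variety $B/G$ with terminal singularities, where $B$ is an abelian variety, possibly a point, and $G$ is a finite group of automorphisms of the variety $B$ acting freely outside a closed subset of codimension at least $2$.

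A normal projective variety $X$ is {\em of flat type} if $\kappa(X)\geq0$ and the very general fibre of its Iitaka fibration is birational to a terminal torus quotient.
\end{DEF}

\begin{REM}\label{generic}
The geometric generic fibre is then also birational to a terminal torus quotient. Indeed, let $Z$ be the base, and let $k_0\subset\C$ be a countable algebraically closed field of definition of the fibration. A very general point of $Z$ embeds $k_0(Z)$ in $\C$. The fields $\C$ and $\overline{\C(Z)}$ are algebraically closed and have the same transcendence degree over $k_0(Z)$. Hence they are isomorphic over $k_0(Z)$, and an isomorphism identifies the two fibres.
\end{REM}

\begin{DEF}
Let $X$ be a projective manifold. A homomorphism $\rho$ from $\pi_1(X)$ to a group is {\em generically large} if, for every subvariety $W$ of positive dimension through a very general point, with desingularization $\tilde W$, the composite of $\pi_1(\tilde W)\to\pi_1(X)$ with $\rho$ has infinite image.
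\end{DEF}

The case where $\rho$ is the identity is the notion used in the introduction. The property is a birational invariant of projective manifolds. It passes to finite \'etale covers and to the very general fibre of a fibration.

We need Campana's special manifolds only through the following two statements.

\begin{FACT}[{\cite[\S\S 3--5]{Ca}}]\label{core}
Every projective manifold has a smooth projective birational model $X$ with a fibration $X\to C$, called the core, whose very general fibre $F$ is special and satisfies $\kappa(X)=\kappa(F)+\dim C$.

A connected finite \'etale cover of a special manifold is special. The Albanese map of a special manifold is surjective with connected fibres.
\end{FACT}

\begin{FACT}\label{abel}
Let $F$ be a special projective manifold. Every complex linear representation of $\pi_1(F)$ has virtually abelian image (\cite[\S 7]{Ca}). In fact $\pi_1(F)$ itself is virtually abelian (\cite{OA}).
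\end{FACT}

The next proposition is the expected consequence of these facts (compare \cite{Ko}, \cite{Ca}). We include its proof.

\begin{PROP}\label{large}
A projective manifold $X$ with a generically large homomorphism $\rho$ is of flat type.
\end{PROP}

\Proof
Replace $X$ by a model as in \ref{core}, and let $F$ be the very general fibre of the core. By \ref{abel} the image of $\pi_1(F)$ under $\rho$ is virtually abelian. If $\rho$ is linear, the first assertion of \ref{abel} suffices for this.

Choose a finite \'etale Galois cover $F'\to F$, with group $G$, such that the image of $\pi_1(F')$ is free abelian. Let $\alpha:F'\to B$ be the Albanese map. On $\pi_1(F')$ the homomorphism $\rho$ factors through $\pi_1(B)$, so it is trivial on the fibres of $\alpha$. Since it is generically large, the very general fibre is finite. By \ref{core} the map $\alpha$ is then birational. The group $G$ acts on $B$, and $\alpha$ is equivariant.

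We claim that $G$ acts freely on $B$. Suppose that $g\in G$, of order $d>1$, fixes a point. In suitable linear coordinates centred there, $g$ is diagonal with entries $\zeta^{a_i}$, where $\zeta=e^{2\pi i/d}$ and $1\le a_i\le d$. The germ $x(s)=(c_is^{a_i})_i$ satisfies $g\,x(s)=x(\zeta s)$. For general constants $c_i$ it is not contained in the indeterminacy locus of $\alpha^{-1}$. It therefore lifts to a germ $\tilde x$ in $F'$ satisfying the same equation. Then $g$ fixes $\tilde x(0)$, a contradiction.

Hence $F$ is birational to the smooth quotient $B/G$. In particular $\kappa(F)=0$ and $\kappa(X)=\dim C\geq0$. The pluricanonical maps of $X$ are constant on $F$, so the Iitaka fibration factors through the core. Both have connected fibres and bases of the same dimension, so they are birationally equivalent.
\QED

\section{The orbifold fundamental group and the lifting of automorphisms}

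Let $B/G$ be a terminal torus quotient. The translations in $G$ form a normal subgroup, and we may divide $B$ by it. We shall therefore always assume that {\em $G$ contains no nontrivial translation}.

Let $U$ be the quotient of the open set of $B$ where $G$ acts freely. The orbifold fundamental group $\Pi=\pi_1(U)$ sits in an exact sequence
$$1\to\Lambda=\pi_1(B)\to\Pi\to G\to1,$$
and $G$ acts faithfully on $\Lambda$. We lift maps by observing that $\Lambda$ is a characteristic subgroup. The same device is used in \cite[\S 2]{CF} to lift the real structures of a hyperelliptic surface.

\begin{LEM}\label{lift}
Every birational self-map $\phi$ of $B/G$ lifts to an automorphism of the variety $B$.
\end{LEM}

\Proof
The variety $B/G$ is terminal and its canonical class is numerically trivial. So $\phi$ is an isomorphism in codimension one (\cite[Corollary 3.54]{KM}). It restricts to an isomorphism $U_1\to U_2$ between open subsets of $U$ whose complements have codimension at least $2$. Since $U$ is smooth, $\pi_1(U_i)=\Pi$.

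The elements of $\Lambda$ are exactly the elements of $\Pi$ with finite conjugacy class, so $\phi_*(\Lambda)=\Lambda$. Thus $\phi$ lifts to an isomorphism between the inverse images of $U_1$ and $U_2$ in $B$. Finally, a birational self-map of an abelian variety is biregular.
\QED

Let $K$ be a finitely generated field over $\C$, let $A$ be an abelian variety over $K$, and set $\cO=\End_K(A)$. The group
$$\Aff(A)=A(K)\rtimes\cO^\times$$
acts on $A$ by $a\mapsto ua+m$, hence on the function field $K(A)$.

\begin{DEF}\label{H}
Let $X$ be a normal complex projective variety with a $\C$-embedding $\C(X)\subset K(A)$, which we view as a dominant rational map $\pi:A\dashrightarrow X$. The {\em regular group} $H\subset\Aff(A)$ consists of the elements $h$ for which there is $\bar h\in\Aut(X)$ with $\pi\circ h=\bar h\circ\pi$.
\end{DEF}

The automorphism $\bar h$ is unique, and $h\mapsto\bar h$ is a homomorphism.

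\begin{PROP}\label{cover}
If $X$ is of flat type, then $K$, $A$ and $\pi$ can be chosen so that $H\to\Aut(X)$ has finite kernel and image of finite index.
\end{PROP}

\Proof
Let $K_0\subset\C(X)$ be the function field of the base of the Iitaka fibration, and let $\bar K$ be its algebraic closure. The pluricanonical representations of the birational group of $X$ have finite image (\cite[Theorem 14.10]{Ue}). Hence the automorphisms of $X$ acting trivially on $K_0$ form a subgroup of finite index.

By remark \ref{generic} we have $\C(X)\otimes_{K_0}\bar K=\bar K(B)^G$, where $B/G$ is a terminal torus quotient over $\bar K$. Choose a finite extension $K$ of $K_0$ over which $B$, all its endomorphisms, the elements of $G$ and this identification are defined. We obtain a model $A$ of $B$ with $\C(X)\otimes_{K_0}K=K(A)^G$. The kernel of $H\to\Aut(X)$ is then $G$.

Let $\phi\in\Aut(X)$ act trivially on $K_0$. It induces a birational self-map of $B/G$. Since $\bar K$ is isomorphic to $\C$ as a field, lemma \ref{lift} provides a lift $h(a)=ua+m$, with $u\in\cO^\times$ and $m\in A(\bar K)$.

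For $\tau\in\mathrm{Gal}(\bar K/K)$, the map $h^\tau(a)=ua+\tau(m)$ is another lift of $\phi$. So $h^\tau h^{-1}$, which is the translation by $\tau(m)-m$, belongs to $G$. It follows that $\tau(m)=m$. Therefore $m\in A(K)$, $h\in H$ and $\bar h=\phi$.
\QED

\section{Arcs, jets and a criterion for regularity}

In this section and in the next one, $K$, $A$, $X$, $\pi$ and $H$ are arbitrary data as in definition \ref{H}. We set $D=\C[[t]]$ and $k=\C((t))$.

\begin{DEF}
A {\em generic arc} is a $\C$-embedding $x:K(A)\to k$. We say that it lies over its restriction $z:K\to k$. The morphism $\pi\circ x:\Spec k\to X$ extends to $\Spec D$, and the image $c(x)\in X$ of the closed point is the {\em centre} of $x$.
\end{DEF}

Put $A_z=A\otimes_{K,z}k$. The generic arcs over $z$ are the points of $A_z(k)$ lying above the generic point of $A$. They are permuted by $\Aff(A)$, and
\begin{equation}\label{equiv}
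c(hx)=\bar h(c(x))\qquad\text{for } h\in H.
\end{equation}

\begin{LEM}\label{graph}
Let $\gamma\in\Aff(A)$. Assume that $c(x_1)=c(x_2)$ implies $c(\gamma x_1)=c(\gamma x_2)$, for all generic arcs $x_1,x_2$. Then there is a morphism $\bar\gamma:X\to X$ with $\pi\circ\gamma=\bar\gamma\circ\pi$.
\end{LEM}

\Proof
Choose a smooth complex projective model $X'$ of the field $K(A)$ on which $\pi$ and $\pi\circ\gamma$ are both morphisms. Let $W\subset X\times X$ be the image of $(\pi,\pi\circ\gamma)$.

Take a point $p\in X'$ and regular parameters $w_1,\dots,w_e$ at $p$. Substitute for them series in $tD$ which are algebraically independent over $\C$. This defines a local homomorphism $\cO_{X',p}\to D$. It is injective, because a nonzero element of the kernel would satisfy a polynomial equation over $\C[w_1,\dots,w_e]$ with nonzero constant term, and this term would lie in the kernel. We obtain a generic arc specializing to $p$.

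Consequently every point of $W$ has the form $(c(x),c(\gamma x))$. By the hypothesis, the first projection $W\to X$ is injective. It is also proper and dominant, hence finite and birational. As $X$ is normal it is an isomorphism, and $W$ is the graph of the required morphism.
\QED

We now approximate arcs by points of algebraic groups. Let $\cN_z$ be the N\'eron model of $A_z$ over $D$ (see \cite{BLR}). It is a smooth quasi-projective commutative group scheme with $\cN_z(D)=A_z(k)$. Let $J_n(z)$ be the Weil restriction to $\C$ of its reduction modulo $t^{n+1}$. This is a commutative complex algebraic group of finite type, not necessarily connected, and reduction gives a homomorphism
$$j_n:A_z(k)\longrightarrow J_n(z)(\C)=\cN_z(D/t^{n+1}).$$
By the N\'eron mapping property the ring $\cO$ acts on $\cN_z$, hence on $J_n(z)$. The group $A(K)$ acts by translations. Thus $\Aff(A)$ acts on the variety $J_n(z)$, and $j_n$ is equivariant.

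We call a map between varieties {\em constructible} if its source is a finite union of locally closed subsets, on each of which it is a morphism. The centre of an arc is locally a constructible function of a jet.

\begin{LEM}\label{centre}
Let $x$ be a generic arc over $z$. For every sufficiently large $n$ there are a Zariski open neighbourhood $V$ of $j_n(x)$ in $J_n(z)$, and a constructible map $\varphi$ from $V$ to a projective space containing $X$, such that
$$c(y)=\varphi(j_n(y))$$
for every generic arc $y$ over $z$ with $j_n(y)\in V$.
\end{LEM}

\Proof
It suffices to find one $n$, since we can then pull back by truncation. Fix an embedding $X\subset\PP^r$ and write $\pi=(1:f_1:\dots:f_r)$ with $f_i\in K(A)$. As rational functions on $A_z$, the $f_i$ are regular at every generic arc over $z$.

Let $\Spec S\subset\cN_z$ be an affine open set containing the reduction of $x$ modulo $t$, and hence the whole section $x$. Clearing denominators, we find $g_0,\dots,g_r\in S$ with $g_i=g_0f_i$ for $i\geq1$ and $g_0(x)\neq0$. Let $n$ be the order in $t$ of $g_0(x)$.

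The $n$-jets lying in $\Spec S$ form an open subset of $J_n(z)$. On it the coefficients of $1,t,\dots,t^n$ in each $g_i$ are regular functions. Let $V$ be the smaller open subset where $g_0\not\equiv0$ modulo $t^{n+1}$. For a jet in $V$, let $l\le n$ be the least order of the $g_i$. Define $\varphi$ of this jet as the point of $\PP^r$ whose coordinates are the coefficients of $t^l$ in $g_0,\dots,g_r$. This is a morphism on each locally closed set where $l$ is constant.

If $y$ is as in the statement, then $y$ is a section of $\Spec S$ and $g_0(y)\neq0$. Hence $\pi(y)=(g_0(y):\dots:g_r(y))$, whose limit at $t=0$ is $\varphi(j_n(y))$.
\QED

\begin{DEF}
A {\em test set} is a nonempty Zariski closed subset of a product $J_n(z_1)\times J_n(z_2)$ which is invariant under the diagonal action of $H$. Here $n$ and the embeddings $z_1,z_2:K\to k$ are arbitrary.
\end{DEF}

\begin{PROP}\label{crit}
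If $\gamma\in\Aff(A)$ satisfies $\gamma Y\subset Y$ for every test set $Y$, then $\gamma\in H$.
\end{PROP}

\Proof
The descending chain of closed sets $\gamma^iY$ is stationary, so $\gamma Y=Y$. Hence the hypothesis holds for $\gamma^{-1}$ as well.

Let $x_1,x_2$ be generic arcs over $z_1,z_2$ with $c(x_1)=c(x_2)$. Apply lemma \ref{centre} to both, with the same $n$ and the same embedding of $X$, and obtain $(V_1,\varphi_1)$ and $(V_2,\varphi_2)$. Set
$$\omega=(j_n(x_1),j_n(x_2)),\qquad V=V_1\times V_2,\qquad \Sigma=\{(v_1,v_2)\in V\mid\varphi_1(v_1)=\varphi_2(v_2)\}.$$
The set $\Sigma$ is constructible.

Let $Y$ and $Y'$ be the closures of the orbits $H\omega$ and $H\gamma\omega$. Both are test sets. From $\gamma Y=Y$ we get $\gamma\omega\in Y$, and from $\gamma^{-1}Y'=Y'$ we get $\omega\in Y'$. Therefore $Y=Y'$.

By (\ref{equiv}) we have $H\omega\cap V\subset\Sigma$. So the constructible set $\Sigma\cap Y$ is dense in the nonempty open subset $V\cap Y$ of $Y$, and it contains a nonempty open subset of $Y$. This open subset meets the dense orbit $H\gamma\omega$. In other words, $c(h\gamma x_1)=c(h\gamma x_2)$ for some $h\in H$. Using (\ref{equiv}) again, we find $c(\gamma x_1)=c(\gamma x_2)$.

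By lemma \ref{graph}, $\gamma$ induces a morphism $X\to X$, and so does $\gamma^{-1}$. These morphisms are inverse to each other because $\pi$ is dominant.
\QED

\section{The congruence topology}

The group $A(K)$ need not be finitely generated, so we first set apart its constant points. Let $T$ be the $K/\C$-trace of $A$, that is, the largest abelian subvariety of $A$ which comes from a complex abelian variety. We also write $T$ for the subgroup $T(\C)\subset A(K)$. It is stable under $\cO$, hence normal in $\Aff(A)$. By the Lang--N\'eron theorem $A(K)/T$ is finitely generated (see \cite{Co}).

By the N\'eron mapping property, $T\otimes_\C k\to A_z$ extends to $T\otimes_\C D\to\cN_z$. Therefore $j_n$ restricts to a homomorphism of algebraic groups $T\to J_n(z)$.

Choose a free module $M=\cO^q$, with $q\geq1$, and an $\cO$-linear map $\mu:M\to A(K)$ such that $\mu(M)+T=A(K)$. Put
$$\Gamma=M\rtimes\cO^\times,\qquad \nu:\Gamma\to\Aff(A),\quad\nu(m,u)=(\mu(m),u).$$
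The induced map $\Gamma\to\Aff(A)/T$ is surjective, with abelian kernel $\mu^{-1}(T)$.

Recall that a matrix of $\GL_n(\Z)$ lies in the closure of a subset for the {\em congruence topology} if, for every $N\geq1$, it is congruent modulo $N$ to an element of the subset. We embed $\Gamma$ in $\GL(M\oplus\Z)$ by letting $(m,u)$ act as $(x,l)\mapsto(ux+lm,l)$. The image is the intersection of $\GL(M\oplus\Z)$ with a coset of an additive subgroup of $\End(M\oplus\Z)$, so it is closed. Two elements $(m,u)$ and $(m',u')$ are congruent modulo $N$ exactly when $m'-m\in NM$ and $u'-u\in N\cO$.

\begin{LEM}\label{modp}
Let $J$ be a commutative complex algebraic group of finite type. Suppose given an action of the ring $\cO$ on $J$, an $\cO$-linear map $\lambda:M\to J(\C)$, and a homomorphism of algebraic groups $\theta:T\to J$. Let $(m,u)\in\Gamma$ act on $J$ by $y\mapsto uy+\lambda(m)$. Then, for every Zariski closed subset $Y\subset J$, the set
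$$\Gamma_Y=\{\gamma\in\Gamma\mid\gamma Y+\theta(b)\subset Y\text{ for some }b\in T\}$$
is closed in the congruence topology.
\end{LEM}

\Proof
The abelian groups $\cO$ and $M$ are finitely generated. Hence all the data are defined over a finitely generated subring $R\subset\C$. We obtain a commutative group scheme $J_R$ of finite type with an action of $\cO$, a linear map $\lambda:M\to J_R(R)$, an abelian scheme $T_R$ with a homomorphism $\theta$ to $J_R$, and a closed subscheme $Y_R\subset J_R$. After inverting an element of $R$, we may assume that $Y_R$ is flat over $R$. Note that the whole group $\Gamma$ acts on $J_R$.

For $\gamma\in\Gamma$, consider the morphism
$$T_R\times_RY_R\to J_R,\qquad(b,y)\mapsto\gamma y+\theta(b).$$
The inverse image of $J_R\setminus Y_R$ is open, and by flatness its projection to $T_R$ is open. Let $Z_\gamma\subset T_R$ be the complement of this projection. For an algebraically closed field $\Omega$ over $R$, a point $b\in T_R(\Omega)$ lies in $Z_\gamma$ if and only if
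$$\gamma Y_R(\Omega)+\theta(b)\subset Y_R(\Omega).$$
Thus $\gamma\in\Gamma_Y$ exactly when the image of $Z_\gamma$ in $\Spec R$ contains the generic point. This image is closed because $T_R$ is proper. Therefore
\begin{equation}\label{onto}
\gamma\in\Gamma_Y\iff Z_\gamma\to\Spec R\text{ is surjective.}
\end{equation}

Now let $\gamma=(m,u)$ lie in the closure of $\Gamma_Y$. Take a closed point $s\in\Spec R$, and let $\Omega$ be an algebraic closure of its residue field. That residue field is finite, so $J_R(\Omega)$ is a torsion group.

Given a finite set $S\subset Y_R(\Omega)$, choose $N\geq1$ annihilating both $S$ and the image of $M$ in $J_R(\Omega)$. Choose $\gamma'=(m',u')\in\Gamma_Y$ congruent to $\gamma$ modulo $N$. For $y\in S$ we have
$$\gamma'y-\gamma y=(u'-u)y+\lambda(m'-m)=0.$$
Applying (\ref{onto}) to $\gamma'$, we see that the closed set
$$\{b\in T_R(\Omega)\mid\gamma S+\theta(b)\subset Y_R(\Omega)\}$$
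is nonempty. These sets decrease as $S$ grows, so by noetherianity they have a common point. This point lies in $Z_\gamma$.

Hence the image of $Z_\gamma$ contains all closed points of $\Spec R$. These are dense, so the image is all of $\Spec R$, and $\gamma\in\Gamma_Y$ by (\ref{onto}).
\QED

\begin{TEO}\label{closed}
The group $H\cap T$ is Zariski closed in $T$. The group $\Gamma_X=\nu^{-1}(T\cdot H)$ is closed in the congruence topology.
\end{TEO}

\Proof
The elements of $T$ which map a given test set into itself form a closed subset containing $H\cap T$. By proposition \ref{crit}, the closure of $H\cap T$ is contained in $H$. This proves the first assertion.

Let $\gamma\in\Gamma$ lie in the closure of $\Gamma_X$. For a test set $Y$, consider the closed subset
$$T(Y)=\{b\in T\mid b\,\nu(\gamma)\,Y\subset Y\}$$
of $T$. Given finitely many test sets $Y_1,\dots,Y_l$, apply lemma \ref{modp} to $Y=Y_1\times\dots\times Y_l$, inside the product of the ambient groups with the diagonal action. Since $Y$ is invariant under $H$, we have $\Gamma_X\subset\Gamma_Y$. Hence $\gamma\in\Gamma_Y$, which means that $T(Y_1)\cap\dots\cap T(Y_l)\neq\emptyset$.

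As $T$ is noetherian, some $b\in T$ belongs to $T(Y)$ for all test sets $Y$. Proposition \ref{crit} gives $b\,\nu(\gamma)\in H$, that is, $\gamma\in\Gamma_X$.
\QED

\section{The structure of closed subgroups}

\begin{DEF}\label{pa}
A group $Q$ is {\em polycyclic-by-arithmetic} if it has a subgroup $Q_1$ of finite index fitting into an exact sequence
$$1\to P\to Q_1\to\Delta\to1,$$
where $P$ is virtually polycyclic, and $\Delta$ is a torsion free, Zariski dense arithmetic subgroup of a connected semisimple $\Q$-group, possibly trivial.
\end{DEF}

The following consequence of Nori's strong approximation theorem \cite[Theorem 5.4]{No} is contained in \cite[Proposition 2.3]{LV}.

\begin{FACT}\label{nori}
Let $\Gamma'\subset\GL_n(\Z)$ be a subgroup which is closed in the congruence topology. Let $\mathbf G$ be the identity component of its Zariski closure, and let $\mathbf D=[\mathbf G,\mathbf G]$. Then $\Gamma'\cap\mathbf D$ has finite index in $\mathbf D(\Z)$.
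\end{FACT}

\begin{COR}\label{closedpa}
A closed subgroup $\Gamma'$ of $\GL_n(\Z)$ is polycyclic-by-arithmetic.
\end{COR}

\Proof
Let $\mathbf S$ be the quotient of $\mathbf G$ by its solvable radical. Both $\mathbf D$ and $\mathbf G$ map onto $\mathbf S$, so the images of $\mathbf D(\Z)$ and $\mathbf G(\Z)$ are arithmetic (\cite[Theorem 4.1]{PR}). By \ref{nori}, the image of $\Gamma'\cap\mathbf G$ is arithmetic too. It is Zariski dense by the definition of $\mathbf G$.

The kernel of $\Gamma'\cap\mathbf G\to\mathbf S$ is a solvable subgroup of $\GL_n(\Z)$, hence polycyclic by Mal'cev's theorem (\cite[Chapter 2]{Se}). We take for $Q_1$ the inverse image of a torsion free subgroup of finite index of the image.
\QED

\begin{LEM}\label{groups}
Let $Q$ be a group.
\begin{enumerate}
\item If a subgroup of finite index of $Q$, or a quotient of $Q$ by a finite normal subgroup, is polycyclic-by-arithmetic, then so is $Q$.
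\item If $Q$ is polycyclic-by-arithmetic, then so is its quotient by a virtually solvable normal subgroup.
\item If $Q$ is polycyclic-by-arithmetic, then it is finitely presented and has finitely many conjugacy classes of finite subgroups.
\end{enumerate}
\end{LEM}

\Proof
Assertion (1) follows from the definition, since the class of virtually polycyclic groups is closed under extensions.

Let $Q_1$, $P$, $\Delta$ be as in \ref{pa}. A virtually solvable normal subgroup of $\Delta$ has a Zariski closure which is normal and virtually solvable in a semisimple group. It is therefore finite, and hence trivial. So $P$ contains every virtually solvable normal subgroup of $Q_1$, and (2) follows.

For (3), we may shrink $Q_1$ and assume that it is normal in $Q$. By what we have just seen $P$ is characteristic in $Q_1$, hence normal in $Q$. The groups $P$ and $\Delta$ are finitely presented (\cite[Theorem 4.2]{PR}), and so is $Q$.

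The group $\Delta$ is a lattice in a Lie group with finitely many connected components. By a theorem of Grunewald and Platonov \cite{GP}, a finite extension of such a lattice has finitely many conjugacy classes of finite subgroups. This applies to $Q/P$. Thus every finite subgroup of $Q$ is conjugate into one of finitely many subgroups containing $P$ with finite index. These are virtually polycyclic, and each has finitely many conjugacy classes of finite subgroups (\cite[Chapter 8]{Se}).
\QED

\section{Automorphism groups and real structures}

We can now prove the results stated in the introduction.

\medskip

\noindent{\bf Proof of theorem \ref{flat}.}
Choose $K$, $A$ and $\pi$ as in proposition \ref{cover}, and put $Q=\Aut(X)/\Aut^0(X)$.

By theorem \ref{closed} and corollary \ref{closedpa}, the group $\Gamma_X$ is polycyclic-by-arithmetic. By lemma \ref{groups}\,(2), so is
$$\Gamma_X/\mu^{-1}(T)\cong TH/T\cong H/(H\cap T).$$
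Let $T_0$ be the identity component of the algebraic group $H\cap T$. It is normal in $H$ and of finite index in $H\cap T$. So $H/T_0$ is polycyclic-by-arithmetic by lemma \ref{groups}\,(1).

The action of $Q$ on the N\'eron--Severi lattice of $X$ has finite kernel (Fujiki--Lieberman, see \cite[Theorem 2.10]{Br}). Since $\GL_n(\Z)$ is residually finite, $Q$ has no nontrivial divisible subgroup. The abelian variety $T_0$ is divisible, so it maps trivially to $Q$. We obtain a homomorphism
$$H/T_0\longrightarrow Q,$$
whose image has finite index by proposition \ref{cover}.

As $X$ is not uniruled, $\Aut^0(X)$ is an abelian variety. The kernel of $H\to Q$ therefore has a finite normal subgroup with abelian quotient, and it is virtually solvable. By lemma \ref{groups}, $Q$ is polycyclic-by-arithmetic and satisfies assertion (1) of theorem \ref{main}.

Let now $\Kl(X)$ be the group of all holomorphic and antiholomorphic automorphisms of $X$. The group $\hat Q=\Kl(X)/\Aut^0(X)$ contains $Q$ with index at most $2$, so it is also polycyclic-by-arithmetic. Fix a finite group $\Phi$. By lemma \ref{groups}\,(3), there are finitely many homomorphisms $\Phi\to\hat Q$ up to conjugation.

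Suppose that one of them lifts to $\Kl(X)$. Any other lift differs from the given one by a cocycle with values in $\Aut^0(X)$, and cohomologous cocycles give conjugate lifts. Write $\Aut^0(X)=\R^{2g}/\Z^{2g}$. The group $\Phi$ acts linearly on $\R^{2g}$, so
$$H^1(\Phi,\Aut^0(X))\cong H^2(\Phi,\Z^{2g}),$$
which is finite.

Hence there are finitely many homomorphisms $\Phi\to\Kl(X)$ up to conjugation by $\Kl(X)$. Each class splits into at most two classes under $\Aut(X)$. For $\Phi=\Z/2$ this gives the finiteness of the number of real forms.
\QED

\noindent{\bf Proof of theorem \ref{main}.}
By proposition \ref{large}, $X$ is of flat type, and theorem \ref{flat} applies.
\QED

\noindent{\bf Proof of corollary \ref{cases}.}
In cases (a) and (b), some smooth projective birational model $X'$ of $X$ has a morphism $f:X'\to X''$, generically finite onto its image, to an aspherical projective manifold. We claim that $f_*:\pi_1(X')\to\pi_1(X'')$ is generically large.

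Let $W\subset X'$ be a subvariety such that $\pi_1(\tilde W)$ has finite image in $\pi_1(X'')$. A finite \'etale cover of $\tilde W$ then maps to the contractible universal cover of $X''$. The pull-back to $\tilde W$ of an ample class of $X''$ is thus zero in real cohomology, so $f(W)$ is a point. If $W$ passes through a general point, this forces $\dim W=0$, which proves the claim.

By proposition \ref{large}, $X$ is of flat type. In case (a) the target is an abelian variety, whose fundamental group is linear, so only the first assertion of \ref{abel} is used.

In case (c), let $d\geq3$ be the dimension. The quotient $B/\{\pm1\}$ has isolated singularities, each resolved by one exceptional divisor of discrepancy $d/2-1>0$. It is therefore a terminal torus quotient, of Kodaira dimension zero, and $X$ is again of flat type. In all three cases we conclude by theorem \ref{flat}.
\QED

\end{document}
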